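\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\fm{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\Acg{A\mathrm{cg}}
\def\sr{\sigma_{\mathrm{r}}}
\def\sv{\sigma_{\mathrm{v}}}
\def\<{\langle}
\def\>{\rangle}

\title[A short proof of the analytic AKE-theorem with lifts]
{A short proof of the analytic Ax-Kochen-Ersov theorem with coefficient
field and monomial group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhardwaj and van den Dries proved an Ax-Kochen-Ersov equivalence theorem
for analytic valued fields with predicates for a coefficient field and a
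monomial group, and deduced that these lifts carry no extra induced
structure. We prove both results, in the same generality, from textbook
commutative algebra. The theory of analytic functions on annuli, on which
the original proof rests, is replaced by one application of Dickson's lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
By the work of Ax and Kochen \cite{AK} and of Ersov \cite{Er}, the model
theory of a henselian valued field of residue characteristic $0$ reduces to
that of its residue field and value group. Restricted power series were
added to the language in \cite{DD,vdD}, and more general analytic structures
in \cite{CLR,CL}. Following a special case due to Binyamini, Cluckers and
Novikov \cite[Proposition 2]{BCN}, Bhardwaj and van den Dries showed that
one may also name a coefficient field $C$ and a monomial group $G$. Their
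main theorem \cite[Theorem 10.2]{BD} says that an isomorphism between good
substructures is elementary as soon as it is elementary on $C$ and on $G$.
This is Theorem~\ref{AKE} below, and their result on induced structure
\cite[Corollary 10.5]{BD} is Corollary~\ref{indstr}. Both apply, for
instance, to $\big(C(\!(t)\!),C,t^{\Z}\big)$ with all restricted power series
over $C[[t]]$, where $C$ is a field of characteristic $0$.

The hard part of their proof is to enlarge the domain of an isomorphism by an
element of $C$ or $G$. For this they show that the quantifier-free analytic
type of any element is determined by its quantifier-free valued field type
\cite[Section 9]{BD}. That requires extending the analytic structure to
algebraic closures, describing all one-variable terms piecewise on annuli,
and importing from \cite{CLR,CL} the theory of rings of functions on annuli,
including the Mittag-Leffler decomposition. An earlier and longer version of
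the proof \cite{Bh} builds on \cite{DHM} instead. We know of no other proof.
(A related comparison of analytic and algebraic $1$-types is made by Rideau
\cite{Ri}.)

\subsection*{More on the method}
We adjoin any number of coefficients and monomials in a single step, with no
distinction between algebraic and transcendental elements. Let $y$ be a
finite tuple of them. An analytic expression in $y$ lies in a finitely
generated analytic subring, which is complete and noetherian, and there it
is a convergent series in the power products $y^\nu$. Dickson's lemma lets
us rewrite this series using only those $y^\nu$ that are not linear
combinations of earlier ones. By Artin-Rees, finitely many terms dominate.
Their leading parts lie in $C\cdot G$, so a cancellation among them would be
an {\em exact\/} linear relation, and we have just excluded such relations.
Hence the expression is zero, or a coefficient times a monomial times a
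$1$-unit. In particular the analytic ring generated is already a valuation
ring, so terms involving division need no analysis. By computing in the
product of the two ambient fields we obtain the extended isomorphism at the
same time.

\subsection*{Sources}
That finitely many parameters generate a complete noetherian ring
(Lemma~\ref{fg}) is used in \cite[2.12, 2.13]{CLR} to enlarge coefficient
rings. Lemma~\ref{finite} is a variant of a finiteness lemma from \cite{DD},
called the strong noetherian property in \cite{CL}; see also
\cite[Lemma 5.1]{BD}. Reduction to standard monomials comes from the theory
of Gr\"obner bases \cite[Chapter 15]{Ei}. Section~\ref{imm} follows in outline
\cite[6.8, 7.1, 7.2]{BD}, which adapt Kaplansky's theory \cite{Kap}, and the
model theory in Section~\ref{mt} is routine. What we believe to be new is
the proof of Proposition~\ref{lifts}, together with its use through
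Lemma~\ref{crit}. No result about fields with analytic structure is assumed.
The description of arbitrary $1$-types and the truncation results in
\cite{BD} are not needed, and we do not reprove them.

\subsection*{Contents of Sections 2--6}
Section~\ref{rings} has two lemmas on series. Section~\ref{prod} defines the
structures and gives a criterion for extending isomorphisms. We verify the
criterion for coefficients and monomials in Section~\ref{adj}, and for
immediate extensions in Section~\ref{imm}. The theorem and its corollary
follow in Section~\ref{mt}.

\subsection*{Conventions and background facts}
Rings are commutative with $1$, and $d,e,m,n$ are natural numbers. For
subsets $U,V$ of a ring, $U\cdot V$ is the set of products $uw$ with $u\in U$,
$w\in V$. A valued field $K$ has valuation $v$, valuation ring $R_K$ and
maximal ideal $\fm_K$; we put $v0=\infty$.

{\em We fix a noetherian ring $A$ and an ideal $I\neq A$ such that $A$ is
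$I$-adically complete.} Every $A$-algebra carries its own $I$-adic topology,
and ``complete'' includes ``Hausdorff''. A family $(s_j)$ in an $A$-algebra $T$
{\em tends to $0$\/} if for each $e$ all but finitely many $s_j$ are in
$I^eT$. If $T$ is complete, such a family has a sum, which may be regrouped
at will. For $Y=(Y_1,\dots,Y_n)$, the ring $A\<Y\>$ of restricted power series
consists of the $\sum_{\nu\in\N^n}a_\nu Y^\nu$ with $(a_\nu)$ tending to $0$ in
$A$. It is the completion of $A[Y]$.

We use the following standard facts. In (F2)--(F5), $T$ is a complete
noetherian $A$-algebra and $\fa$ is an ideal of $T$.
\begin{enumerate}
\item[(F1)] $A\<Y\>$ is complete and noetherian, and $I^eA\<Y\>$ consists of
its elements with all coefficients in $I^e$.
\item[(F2)] $\fa$ is closed in $T$, and $T/\fa$ is complete.
\item[(F3)] (Artin-Rees) $\fa\cap I^eT\subseteq I\fa$ for some $e$.
\item[(F4)] If $M$ is a $T$-module with $\bigcap_eI^eM=0$, then any finite
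subset of $M$ whose image generates $M/IM$ generates $M$.
\item[(F5)] (Hensel) If $P\in T[Z]$, $b\in T$, $P(b)\in IT$ and
$P'(b)\in T^\times$, then $P$ has a zero in $b+IT$.
\item[(F6)] The valuation of a henselian valued field extends uniquely to its
algebraic closure.
\item[(F7)] (Dickson) Every $N\subseteq\N^n$ has a finite subset $N_0$ with
$N\subseteq N_0+\N^n$.
\end{enumerate}
See \cite[\S8]{Mat} for (F1)--(F4), \cite[Theorem 7.3]{Ei} for (F5),
\cite[Theorem 4.1.3]{EP} for (F6), and \cite{Di} for (F7).

\section{Finitely Generated $A$-rings}\label{rings}

\noindent
We use the definition from \cite[Section 4]{BD}. An {\em $A$-ring\/} is a ring
$B$ in which each $f\in A\<Y_1,\dots,Y_n\>$, for each $n$, is interpreted as a
function $B^n\to B$, subject to the following rules for $y,y'\in B^n$ and
$b\in B$:
\begin{enumerate}
\item[(A1)] $f\mapsto f(y)$ is a ring morphism sending $Y_i$ to $y_i$;
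\item[(A2)] viewed as a series in $Y_1,\dots,Y_{n+1}$, $f$ takes the value
$f(y)$ at $(y,b)$;
\item[(A3)] the series $f(Y_{n+1},\dots,Y_{2n})$ takes the value $f(y')$ at
$(y,y')$.
\end{enumerate}
The case $n=0$ makes $B$ an $A$-algebra. A product of $A$-rings is an
$A$-ring, with the operations taken coordinatewise. An {\em $A$-subring\/} is a
subring closed under these operations.

Evaluation respects substitution: for $f\in A\<Y_1,\dots,Y_m\>$,
$g\in A\<Y\>^m$ and $y\in B^n$ we have $f(g)(y)=f(g(y))$. Here is the
argument, as in \cite[Lemma 4.1]{BD}. By (A2) we may assume $m=n$. Then
$f(g(Y))-f(Y_{n+1},\dots,Y_{2n})$ lies in the ideal of $A\<Y_1,\dots,Y_{2n}\>$
generated by the $g_i(Y)-Y_{n+i}$, because this holds for polynomials $f$ and
the ideal is closed. Now evaluate at $(y,g(y))$.

Consequently $A\<y\>:=\{f(y):f\in A\<Y\>\}$ is the $A$-subring generated by
$y_1,\dots,y_n$. The $A$-subring generated by an arbitrary set is the union of
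the rings $A\<y\>$ with $y$ a finite tuple from that set.

\begin{lemma}\label{fg}
Let $B$ be an $A$-ring, $x\in B^m$ and $y\in B^n$. Then $T_0:=A\<x\>$ and
$T:=A\<x,y\>$ are complete and noetherian. Every element of $T$ is the sum in
$T$ of a series $\sum_\nu a_\nu y^\nu$ with $(a_\nu)$ tending to $0$ in $T_0$. In
particular, $T=T_0[y]+IT$.
\end{lemma}

\begin{proof}
The evaluation maps $A\<X\>\to T_0$ and $A\<X,Y\>\to T$ are surjective
$A$-algebra morphisms, so (F1) and (F2) give the first claim. They are also
continuous. Now write $f\in A\<X,Y\>$ as $\sum_\nu f_\nu(X)Y^\nu$ with $(f_\nu)$
tending to $0$ in $A\<X\>$, and evaluate.
\end{proof}

\noindent
The topology of $T$ is in general finer than the one induced by $B$, which
need not be Hausdorff. All infinite sums below are taken in finitely
generated $A$-rings. For example, if $S$ is an $A$-ring, $t\in I$ and $s\in S$,
then $1+ts$ has the inverse $u=\sum_e(-ts)^e$ in $A\<s\>$, and $u=1-tsu$. Thus
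{\em $1+tS$ is a multiplicative group}.

\begin{lemma}\label{finite}
Let $(s_j)_{j\in J}$ tend to $0$ in a complete noetherian $A$-algebra $T$. Then
there are a finite $J_0\subseteq J$ and elements $u_j\in1+IT$ such that
$$\sum_{j\in J}s_j\ =\ \sum_{j\in J_0}s_ju_j.$$
\end{lemma}

\begin{proof}
Let $\fa$ be the ideal generated by all $s_j$, and take $e$ as in (F3).
Choose a finite $J_0$ such that the $s_j$ with $j\in J_0$ generate $\fa$ and
all other $s_j$ lie in $I^eT$. These other $s_j$ then lie in the closed ideal
$I\fa=\sum_{j\in J_0}s_jIT$, and so does their sum.
\end{proof}

\section{Isomorphisms as Subrings of a Product}\label{prod}

\noindent
We recall the structures studied in \cite{BD}, and then reduce the extension
of isomorphisms between them to a statement about a single $A$-ring.

\subsection*{$\Acg$-fields and good substructures}
An {\em $\Acg$-field\/} $\K=(K,C,G)$ consists of a valued field $K$ with an
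$A$-ring structure on $R_K$, a subfield $C$ of $R_K$ that maps bijectively
onto the residue field, and a subgroup $G$ of $K^\times$ that maps bijectively
onto the value group. We call $C$ its {\em coefficient field\/} and $G$ its
{\em monomial group}, and order $G$ by means of $v$. We call $\K$
{\em viable\/} if $IR_K=\fm_K\neq\{0\}$.

The language $\cL$ of $\K$ has the ring operations, predicates for $C$, $G$
and the relation $va\geqslant vb$, a symbol for each restricted power series
(with value $0$ outside $R_K^n$), and a symbol $D$, where $D(a,b)=a/b$ if
$b\ne0$ and $va\geqslant vb$, and $D(a,b)=0$ otherwise. Since $I$ is finitely
generated, the viable $\Acg$-fields form an elementary class.

A {\em good substructure\/} $\E=(E,C_E,G_E)$ of $\K$ is an $\cL$-substructure
that is itself an $\Acg$-field. Explicitly, $E$ is a subfield of $K$, the ring
$R_E=E\cap R_K$ is an $A$-subring of $R_K$, and $C_E=C\cap E$ and
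$G_E=G\cap E$ map onto the residue field and the value group of $E$. For a
subgroup $H$ of $G$ we put $H^+:=\{g\in H:vg\geqslant0\}$.

\subsection*{The extension criterion}
{\em Until the end of Section~\ref{imm}, $\K=(K,C,G)$ and $\K'=(K',C',G')$ are
viable $\Acg$-fields, and we are given:
\begin{itemize}
\item an $\cL$-isomorphism $\sigma:\E\to\E'$ between good substructures of
$\K$ and $\K'$;
\item a field $C_1$ with $C_E\subseteq C_1\subseteq C$ and a field embedding
$\sr:C_1\to C'$ that agrees with $\sigma$ on $C_E$;
\item a group $G_1$ with $G_E\subseteq G_1\subseteq G$ and an ordered group
embedding $\sv:G_1\to G'$ that agrees with $\sigma$ on $G_E$.
\end{itemize}}

\noindent
Put $R:=R_E$. Among finitely many generators of $I$, let $t$ be one whose
image in $K$ has least value. By viability, $vt$ is the least positive element
of $v(K^\times)$. Hence
\begin{equation}\label{base}
\fm_E\ =\ IR\ =\ tR,\qquad R\ =\ C_E\cdot G_E^+\cdot(1+tR).
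\end{equation}
We work in the ring $K\times K'$, which contains the $A$-ring
$B:=R_K\times R_{K'}$, and {\em we identify $E$, $C_1$, $G_1$ with the graphs of
$\sigma$, $\sr$, $\sv$}. Then $R=E\cap B$ is an $A$-subring of $B$, and
$C_1\cup G_1^+\subseteq B$. The value of a pair means the value of its first
coordinate. By \eqref{base} we have $IS=tS$ for every ring $S$ between $R$
and $B$.

\begin{lemma}\label{crit}
Let $S$ be an $A$-subring of $B$ such that
$$R\cup C_1\cup G_1^+\ \subseteq\ S\ \subseteq\ C_1\cdot G_1^+\cdot(1+tS).$$
Then $\sigma$, $\sr$, $\sv$ have a common extension to an $\cL$-isomorphism
$\F\to\F'$ between good substructures of $\K$ and $\K'$, with $C_F=C_1$ and
$G_F=G_1$, whose restriction to $R_F$ has graph $S$.
\end{lemma}

\begin{proof}
Let $\pi:K\times K'\to K$ be the projection. A nonzero $s\in S$ has the form
$cgu$ with $c\in C_1^\times$, $g\in G_1^+$, $u\in1+tS$. Here $\pi c\in C^\times$,
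$\pi g\in G$ and $\pi u\in1+\fm_K$, so $\pi s\neq0$. Thus $\pi$ is injective on
$S$. As $1+tS$ is a group, the fraction field of $\pi S$ is
$$F\ =\ \pi C_1\cdot\pi G_1\cdot\pi(1+tS).$$
This shows that $F\cap R_K=\pi S$, an $A$-subring of $R_K$, and that $\pi C_1$
and $\pi G_1$ map onto the residue field and the value group of $F$. The
residue map is injective on $C$ and $v$ is injective on $G$, so
$F\cap C=\pi C_1$ and $F\cap G=\pi G_1$. Hence $F$ underlies a good
substructure $\F$ of $\K$. The other projection gives $\F'$ in the same way.
Now $S$ is the graph of an $A$-ring isomorphism $R_F\to R_{F'}$. The induced
isomorphism $F\to F'$ of valued fields extends $\sigma$, $\sr$, $\sv$, and
therefore respects every symbol of $\cL$.
\end{proof}

\section{Adjoining Coefficients and Monomials}\label{adj}

\noindent
This is the main step. It holds in every characteristic.

\begin{proposition}\label{lifts}
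The maps $\sigma$, $\sr$, $\sv$ have a common extension to an
$\cL$-isomorphism $\F\to\F'$ between good substructures of $\K$ and $\K'$ with
$C_F=C_1$ and $G_F=G_1$.
\end{proposition}

\begin{proof}
Let $S$ be the $A$-subring of $B$ generated by $R\cup C_1\cup G_1^+$, and let
$s\in S$, $s\neq0$. By Lemma~\ref{crit} it is enough to show that
$s\in C_1\cdot G_1^+\cdot(1+tS)$. Take $x\in R^m$ and
$y_1,\dots,y_n\in C_1^\times\cup G_1^+$ with $s\in A\<x,y\>$.

\medskip\noindent
(a) {\em Standard exponents.} For $\mu,\nu\in\N^n$, let $\mu<\nu$ mean that
either $v(y^\mu)<v(y^\nu)$, or these values are equal and $\mu$ precedes $\nu$
lexicographically. This total ordering is invariant under translation and has
least element $0$, so by (F7) it is a well-ordering. Call $\nu$
{\em reducible\/} if $y^\nu$ is a finite $R$-linear combination of the $y^\mu$
with $\mu<\nu$, and {\em standard\/} otherwise.

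By (F7) there is a finite set $N_0$ of reducible exponents such that all
reducible exponents lie in $N_0+\N^n$. Choose such a linear combination for
each element of $N_0$, and append all its coefficients to $x$. Put
$T_0:=A\<x\>\subseteq R$ and $T:=A\<x,y\>\subseteq S$. Multiplying the chosen
relations by power products of $y$ expresses $y^\nu$, for every reducible
$\nu$, as a $T_0$-linear combination of $y^\mu$ with $\mu<\nu$. By induction
along $<$ we get for every $\nu\in\N^n$ a finite sum
$$y^\nu\ =\ \sum_{\mu\text{ standard}}b_{\nu\mu}y^\mu,\qquad b_{\nu\mu}\in T_0.$$

\medskip\noindent
(b) {\em Reduction to a finite sum.} Write $s=\sum_\nu a_\nu y^\nu$ as in
Lemma~\ref{fg}. The family $(a_\nu b_{\nu\mu})_{\nu,\mu}$ tends to $0$ in $T_0$,
since $(a_\nu)$ does and each $\nu$ has only finitely many $b_{\nu\mu}\neq0$.
Regrouping in $T$ gives
$$s\ =\ \sum_{\mu\text{ standard}}r_\mu y^\mu,\qquad
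r_\mu\ :=\ \sum_\nu a_\nu b_{\nu\mu}\ \in\ T_0\ \subseteq\ R.$$
As $IT\subseteq tS$, Lemma~\ref{finite} yields a finite set $M$ of standard
exponents with
$$s\ =\ \sum_{\mu\in M}r_\mu y^\mu u_\mu,\qquad u_\mu\in1+tS.$$
Discard the terms with $r_\mu=0$. Then $M\neq\emptyset$, since $s\neq0$. By
\eqref{base} we can move a factor in $1+tR$ from $r_\mu$ to $u_\mu$ so as to
have $r_\mu\in C_E^\times\cdot G_E^+$. Thus
$$r_\mu y^\mu\ =\ c_\mu g_\mu,\qquad c_\mu\in C_1^\times,\quad g_\mu\in G_1^+
\qquad(\mu\in M).$$

\medskip\noindent
(c) {\em The leading terms do not cancel.} Let $g$ be the element of least
value among the $g_\mu$, and put
$$M_0\ :=\ \{\mu\in M:\ g_\mu=g\},\qquad c\ :=\ \sum_{\mu\in M_0}c_\mu\ \in\ C_1.$$
Let $h\in G_E$ have value $vt$, so $h\in tR$. For $\mu\in M\setminus M_0$ we have
$v(g_\mu/g)\geqslant vt$, and so $g_\mu/g\in hG_1^+\subseteq tS$. Therefore
$s\in g(c+tS)$. If $c\neq0$, then $s\in cg(1+tS)$ and we are done.

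Suppose $c=0$. Then $\sum_{\mu\in M_0}r_\mu y^\mu=cg=0$. Let $\nu$ be the largest
element of $M_0$. For $\mu\in M_0$ we have $v(y^\mu)\leqslant v(y^\nu)$ and
$v(r_\mu y^\mu)=v(r_\nu y^\nu)$, so $r_\mu/r_\nu\in R$. Hence
$$y^\nu\ =\ -\sum_{\mu\in M_0\setminus\{\nu\}}(r_\mu/r_\nu)\,y^\mu$$
shows that $\nu$ is reducible, a contradiction.
\end{proof}

\section{Immediate Extensions}\label{imm}

\noindent
Here one variable suffices. We first reduce from series to polynomials by a
form of Weierstrass preparation.

\begin{lemma}\label{prep}
Let $S\supseteq R$ be an $A$-subring of $B$, $x\in R^m$ and $w\in S$. Then
$$A\<x,w\>\ \subseteq\ R[w]\cdot(1+tS).$$
\end{lemma}

\begin{proof}
Let $0\neq s\in A\<x,w\>$. Lemmas~\ref{fg} and~\ref{finite} give
$s=\sum_{j\leqslant d}a_jw^ju_j$ with $a_j\in R$ and $u_j\in1+IA\<x,w\>$. Let $k$
be the largest index for which $va_k$ is minimal. The elements $a_j/a_k$ for
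$j<k$ and $a_j/(ta_k)$ for $k<j\leqslant d$ lie in $R$. Append them to $x$, and
put $T_0:=A\<x\>$ and $T:=A\<x,w\>$. Then $s=a_ks_0$, where
$$s_0\ :=\ \sum_{j\leqslant d}(a_j/a_k)w^ju_j\ =\ P(w)+\varepsilon$$
with $P\in T_0[Z]$ monic of degree $k$ and $\varepsilon\in IT$. Since
$T=T_0[w]+IT$, the $w^j$ with $j<k$ generate the $T_0$-module $T/(s_0T+IT)$.
By (F2) we can apply (F4) to the $T_0$-module $T/s_0T$, and get
$T=T_0[w]+s_0T$. Multiplying this equality by $I$ shows that
$\varepsilon=Q(w)+s_0\eta$ with $Q\in T_0[Z]$ and $\eta\in IT\subseteq tS$. Thus
$s=a_k\big(P(w)+Q(w)\big)(1-\eta)^{-1}$.
\end{proof}

\noindent
{\em In the rest of this section $K$ has residue characteristic $0$, and
$a\in R_K$ is such that $\{v(a-b):b\in R\}$ has no largest element.} (Here $R$
is viewed inside $K$.) For $b\in R$ let $g_b\in G_E^+$ be the monomial with
$vg_b=v(a-b)$. It exists because $v(a-b)=v(b'-b)$ for any $b'\in R$ that is
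closer to $a$ than $b$ is. For $b,b'\in R$,
\begin{equation}\label{nest}
vg_{b'}\geqslant vg_b\ \Longrightarrow\ v(b'-b)\geqslant vg_b.
\end{equation}
The next lemma is classical, and its proof by averaging is folklore.

\begin{lemma}\label{poly}
For each nonzero $P\in E[Z]$ there is $b\in R$ such that
$$P(b+g_bZ)\ \in\ P(b)\big(1+tR[Z]\big).$$
\end{lemma}

\begin{proof}
First, $E$ is henselian: given $Q\in R[Z]$ and $b\in R$ with $Q(b)\in tR$ and
$Q'(b)\in R^\times$, apply (F5) to the $A$-subring of $R$ generated by $b$,
$Q(b)/t$, $1/Q'(b)$ and the coefficients of $Q$. So $v$ extends uniquely to
an algebraic closure of $E$.

Let $\alpha$ be in this algebraic closure. We claim that $v(\alpha-b)<vg_b$
for some $b\in R$. Otherwise $v(\alpha'-b)\geqslant vg_b$ for all $b\in R$ and
all conjugates $\alpha'$ of $\alpha$ over $E$. As positive integers have
value $0$, the mean $\beta\in E$ of these conjugates also satisfies
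$v(\beta-b)\geqslant vg_b$ for all $b\in R$. Then $\beta\in R$ and
$v(a-\beta)\geqslant v(a-b)$ for all $b\in R$, contrary to the assumption on $a$.

By \eqref{nest}, the inequality in the claim persists when $b$ is replaced by
any $b'$ with $vg_{b'}\geqslant vg_b$. So a single $b$ serves for all zeros
$\alpha_1,\dots,\alpha_d$ of $P$, listed with multiplicity. Then $P(b)\neq0$,
and the polynomial
$$\frac{P(b+g_bZ)}{P(b)}\ =\ \prod_{i=1}^d\Big(1+\frac{g_b}{b-\alpha_i}Z\Big)
\ \in\ E[Z]$$
has constant term $1$ and all other coefficients in $\fm_E=tR$.
\end{proof}

\begin{proposition}\label{immediate}
Suppose $a'\in K'$ satisfies $v(a'-\sigma b)\geqslant v(\sigma g_b)$ for all
$b\in R$. Then $\sigma$ extends to an $\cL$-isomorphism $\F\to\F'$ between good
substructures of $\K$ and $\K'$ that sends $a$ to $a'$, with $C_F=C_E$ and
$G_F=G_E$.
\end{proposition}

\begin{proof}
Put $z:=(a,a')\in K\times K'$. For $b\in R$ the element $z_b:=(z-b)/g_b$ lies
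in $B$. Let $S$ be the $A$-subring of $B$ generated by $R$ and all $z_b$. It
contains $z$. By \eqref{base} and Lemma~\ref{crit} with $C_1=C_E$ and
$G_1=G_E$, it is enough to show that every nonzero $s\in S$ lies in
$R\cdot(1+tS)$.

If $vg_{b'}\geqslant vg_b$, then $z_b\in R+Rz_{b'}$ by \eqref{nest}. Hence
$s\in A\<x,z_{b'}\>$ for some tuple $x$ in $R$ and a single $b'\in R$. Since
$R[z_{b'}]\subseteq E[z]$, Lemma~\ref{prep} gives $s\in P(z)(1+tS)$ with
$0\neq P\in E[Z]$. Take $b$ as in Lemma~\ref{poly} and substitute $z_b$ for
$Z$. This gives $P(z)\in P(b)(1+tS)$, so $s=P(b)u$ with $u\in1+tS$. Finally,
$P(b)=su^{-1}\in E\cap B=R$.
\end{proof}

\section{The Equivalence Theorem and Induced Structure}\label{mt}

\noindent
{\em In this section $\K=(K,C,G)$ and $\K'=(K',C',G')$ are viable
$\Acg$-fields, and $K$ has residue characteristic $0$.}

\subsection*{Good maps}
As in \cite{BD}, a {\em good map\/} from $\K$ to $\K'$ is an $\cL$-isomorphism
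$\sigma:\E\to\E'$ between good substructures of $\K$ and $\K'$ such that
$\sigma|_{C_E}$ is partial elementary between the fields $C$ and $C'$, and
$\sigma|_{G_E}$ is partial elementary between the ordered groups $G$ and $G'$.
If there is a good map, then $K'$ also has residue characteristic $0$.
Inverses of good maps and unions of nonempty chains of good maps are good.

\begin{lemma}\label{embed}
If $\K'$ is $|K|^+$-saturated, then every good map $\sigma:\E\to\E'$ from $\K$
to $\K'$ extends to a good map with domain $\K$.
\end{lemma}

\begin{proof}
By saturation, $\sigma|_{C_E}$ and $\sigma|_{G_E}$ extend to elementary
embeddings $C\to C'$ and $G\to G'$. So by Proposition~\ref{lifts} we may assume
$C\cup G\subseteq E$. By Zorn we may also assume that $\sigma$ has no proper
extension to a good map.

Suppose $E\neq K$, and take $a\in R_K\setminus E$. For $b\in R_E$ we have
$a-b\in cg(1+\fm_K)$ with $c\in C^\times$ and $g\in G^+$, and then
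$b+cg\in R_E$ is closer to $a$ than $b$ is. So $a$ is as in
Section~\ref{imm}. Consider the conditions
$$v(a'-\sigma b)\ \geqslant\ v(\sigma g_b)\qquad(b\in R_E)$$
on $a'\in K'$. By \eqref{nest}, any finitely many of them hold for
$a'=\sigma b'$, where $b'$ is closest to $a$ among the $b$ involved. By
saturation some $a'$ satisfies them all. Now Proposition~\ref{immediate}
extends $\sigma$ properly to a good map, a contradiction.
\end{proof}

\begin{theorem}\label{AKE}
Every good map $\sigma:\E\to\E'$ from $\K$ to $\K'$ is a partial elementary map
from $\K$ to $\K'$.
\end{theorem}

\begin{proof}
We show by induction on the $\cL$-formula $\phi$, for all $\K$, $\K'$, $\sigma$ at
once, that $\K\models\phi(b)\Leftrightarrow\K'\models\phi(\sigma b)$ for all
tuples $b$ in $E$. Atomic formulas and boolean combinations are clear. Let
$\phi$ be $\exists z\,\psi$, and suppose $\K\models\psi(b,a)$. Take a
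$|K|^+$-saturated elementary extension $\K^*$ of $\K'$. Then $\sigma$ is a good
map from $\K$ to $\K^*$, and Lemma~\ref{embed} extends it to a good map $\tau$
with domain $\K$. By the inductive assumption
$\K^*\models\psi(\sigma b,\tau a)$, and so $\K'\models\phi(\sigma b)$. For the
converse, apply this to $\sigma^{-1}$.
\end{proof}

\subsection*{The structure induced on the lifts}
Below, definable sets may involve parameters from the structure in question.

\begin{corollary}\label{indstr}
If $X\subseteq C^m\times G^n$ is definable in $\K$, then $X$ is a finite union of
sets $P\times Q$, where $P\subseteq C^m$ is definable in the field $C$ and
$Q\subseteq G^n$ is definable in the ordered group $G$.
\end{corollary}

\begin{proof}
These finite unions form a boolean algebra of subsets of $C^m\times G^n$. So by
compactness it suffices to prove the following. Let $\K^*=(K^*,C^*,G^*)$ be an
elementary extension of $\K$, let $c,c'\in(C^*)^m$ have the same type over $C$
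in the field $C^*$, and let $g,g'\in(G^*)^n$ have the same type over $G$ in the
ordered group $G^*$. Then $(c,g)$ and $(c',g')$ have the same type over $K$ in
$\K^*$.

The assumptions give a field embedding $\sr:C(c)\to C^*$ over $C$ with
$c\mapsto c'$, and an ordered group embedding
$\sv:Gg_1^{\Z}\cdots g_n^{\Z}\to G^*$ over $G$ with $g\mapsto g'$, both partial
elementary. Apply Proposition~\ref{lifts} to these maps and the identity on the
good substructure $\K$ of $\K^*$. The result is a good map from $\K^*$ to
$\K^*$ that fixes $K$ pointwise and sends $(c,g)$ to $(c',g')$. It is partial
elementary by Theorem~\ref{AKE}.
\end{proof}

\end{document}
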